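\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\PC}{\mathbf{P}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Csa}{\mathcal{C}_{\mathrm{sa}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\Gamma^{c}}
\newcommand{\Rows}{\mathrm{Rows}}
\newcommand{\Modr}{\mathrm{Mod}\text{-}}
\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pp}{\mathfrak{p}}
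\newcommand{\wh}{\widehat}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tor}{Tor}

\title{Homological algebra with continuous coefficients made constructive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Csa(X)$ be the ring of continuous semialgebraic functions on a closed semialgebraic set $X$. We prove that the syzygy inclusion problem, and with it the solvability of linear systems, is decidable over every finitely presented commutative $\Csa(X)$-algebra. The same holds over $R=\Csa(X)\otimes U$, where $U$ is a polynomial ring, a Weyl algebra, or any other PBW algebra. In general these rings are not coherent. We show that the syzygies of a matrix over $R$ are nevertheless generated in a computable degree, and that no syzygy inclusion changes when arbitrary continuous functions are admitted as coefficients of the unknowns.

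As a consequence, the finitely presented $R$-modules lie in a computable abelian category of $R$-modules. In this category we can construct kernels, homology, flat resolutions and, for commutative $U$, all Tor modules of finitely presented modules. It also follows that the polynomial ring over the ring of all continuous functions on $X$ has a decidable first-order theory as a module over $\Csa(X)[t_1,\dots,t_r]$.
\end{abstract}

\tableofcontents

\section{Introduction}

Constructive homological algebra rests on a small number of algorithms for matrices. Barakat and Lange-Hegermann \cite{BL} showed that two of them suffice for effective work with finitely presented modules over a ring $R$: solving linear systems, and computing finite generating sets of syzygies. The second algorithm can only exist if $R$ is coherent. Posur \cite{Pos20} replaced both by one decision problem that makes sense for every ring, the \emph{syzygy inclusion problem}. It asks, for given matrices $\gamma,\rho,\gamma',\rho'$, whether
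\begin{equation}\label{eq:inclusion}
 \text{for all rows } \sigma,\omega \text{ with } \sigma\gamma=\omega\rho
 \text{ there is a row } \omega' \text{ with } \sigma\gamma'=\omega'\rho'.
\end{equation}
He proved that a solution makes cokernels and images computable in a category $\QC(\Rows_R)$ of subquotient modules, and he solved the problem for the non-coherent ring $k[z,x_1,x_2,\dots]/\langle x_iz\mid i\geq1\rangle$. The category $\QC(\Rows_R)$ has kernels only if $R$ is coherent \cite[Theorem 4.1]{Pos20}.

The purpose of this paper is to carry out constructive homological algebra, kernels included, over a large class of non-coherent rings that come from geometry. Consider a system of polynomial equations, or of linear differential equations with polynomial coefficients, that depends on a parameter $x\in X\subseteq\R^n$. Gröbner bases answer linear questions about it for each $x$, and comprehensive Gröbner bases \cite{Wei} answer them piecewise in $x$. The resulting cofactors and syzygies may jump or have poles. If we ask that they depend \emph{continuously} on $x$, we are doing linear algebra over
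\[
 R=\Csa(X)\otimes U \qquad\text{or}\qquad R^c=\Cc(X)\otimes U.
\]
Here $\Cc(X)$ is the ring of continuous real functions, $\Csa(X)$ is the subring of semialgebraic ones, and $U$ is a polynomial ring or an algebra of operators in generators $t_1,\dots,t_r$. Rings of continuous functions are rarely coherent \cite{Nev}. For example, the annihilator of $x+|x|$ in $\Csa(\R)$ has no finite generating set $f_1,\dots,f_m$, since it contains $(\sum|f_i|)^{1/2}$.

Two extreme cases are classical. If $X$ is a point, we are in the setting of Hermann \cite{Her} and of Gröbner bases \cite{GP,KW}. If $r=0$, the solvability of one linear system is the problem of continuous solutions raised by Brenner \cite{Bre}. It was solved by Fefferman and Kollár \cite{FK}; see also \cite{Kol,AT}, and \cite{FL} for differentiable solutions. These methods treat a fixed finite number of unknown functions and a fixed right-hand side. In \eqref{eq:inclusion}, the right-hand side ranges over a module that need not be finitely generated, and for $r>0$ the degrees of the unknowns are unbounded. No bound of Hermann's type, in terms of the size and the degrees of a matrix, exists (Example~\ref{ex:degree}). The rings $\Cc(X)[t_1,\dots,t_r]$ have been studied in $K$-theory \cite{CT}, but we know of no earlier algorithm for their linear systems, and of none for \eqref{eq:inclusion} even when $r=0$.

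In Section~\ref{sec:category}, we observe that decidable syzygy inclusion in an additive category $\PC$ already yields a computable \emph{abelian} category $\DC(\PC)$ containing $\QC(\PC)$. The category itself is not new. It is the category of pp-pairs from the model theory of modules \cite{Pre09}, which Posur used in systems theory \cite{Pos23}.

In Section~\ref{sec:families}, we extend Glaeser's refinement procedure \cite{Gla,FK} from families of vector spaces to semialgebraic families of graded modules. The main point is that finitely many degrees control all others, and that we can compute how many are needed.

In Section~\ref{section:criterion}, we prove a criterion for an inclusion of modules of sections (Theorem~\ref{thm:criterion}). It only involves the limits of the refined families, and it can be tested with Gröbner bases and quantifier elimination.

Section~\ref{sec:applications} contains the main result, Theorem~\ref{thm:main}, which says the following for every closed semialgebraic set $X$.
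\begin{enumerate}
 \item Syzygy inclusion is decidable over $R$ and over every finitely presented commutative $\Csa(X)$-algebra.
 \item For matrices over $R$, statement \eqref{eq:inclusion} holds over $R$ if and only if it holds over $R^c$.
 \item The syzygies of a matrix over $R$ are generated in a degree that can be computed from the matrix.
\end{enumerate}
We then construct flat resolutions and Tor modules (Theorem~\ref{thm:tor}) and deduce that the module $R^c$ has a decidable first-order theory (Corollary~\ref{cor:theory}). Our algorithms involve searches, and we make no claim about their complexity.

\begin{convention}
Matrices act on rows from the right, and $\alpha\beta$ means $\alpha$ followed by $\beta$. Modules are left modules unless stated otherwise. We write $\row(\rho)$ for the module generated by the rows of $\rho$, and $\Rows_R$ for the category of the modules $R^{1\times a}$.

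The letter $k$ denotes the field of real algebraic numbers, and unadorned tensor products are over $k$. \emph{Semialgebraic} means semialgebraic with coefficients in $k$. Such sets and maps are given by first-order formulas. We use the following standard facts \cite[Chapter 2]{BCR}, \cite{BPR}.
\begin{enumerate}
 \item[(S1)] Real closed fields have effective quantifier elimination. Hence the elements of $\Csa(X)$ can be enumerated and compared. A non-empty semialgebraic set has a point with coordinates in $k$.
 \item[(S2)] A semialgebraic set has the same dimension as its closure. A semialgebraic map on a closed set $E\neq\emptyset$ is continuous outside a closed semialgebraic subset of smaller dimension.
 \item[(S3)] (Tietze) If $Z\subseteq X$ are closed semialgebraic sets, then $\Csa(X)\to\Csa(Z)$ and $\Cc(X)\to\Cc(Z)$ are surjective.
 \item[(S4)] (\L ojasiewicz) If $Y$ is closed and $f,g\in\Csa(Y)$ satisfy $f^{-1}(0)\subseteq g^{-1}(0)$, then $f$ divides a power of $g$ in $\Csa(Y)$.
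 \item[(S5)] If a $k$-point lies in the closure of a semialgebraic set $Y$, it is the starting point of a continuous semialgebraic path that runs in $Y$ for $s>0$. For small $s>0$, a semialgebraic function of $s$ is constant or strictly monotone, and is given by a Puiseux series.
\end{enumerate}
\end{convention}

\section{The category $\DC(\PC)$}\label{sec:category}

In this section, $\PC$ is a small additive category and $\Modr\PC$ is the category of contravariant additive functors from $\PC$ to abelian groups. For $\PC=\Rows_R$, this is the category of $R$-modules.

\subsection{Definable subfunctors}

\begin{definition}
For a cospan $A\xrightarrow{\gamma}B\xleftarrow{\rho}C$ in $\PC$, let $\Syz(\gamma,\rho)\subseteq(-,A)$ be the subfunctor
\[
 T\mapsto\{\sigma\colon T\to A\mid \sigma\gamma=\omega\rho\text{ for some }\omega\colon T\to C\}.
\]
We call such subfunctors \textbf{definable}. Following \cite[Definition 2.4]{Pos20}, $\PC$ has \textbf{decidable syzygy inclusion} if an algorithm decides whether $\Syz(\gamma,\rho)\subseteq\Syz(\gamma',\rho')$ and, if so, turns witnesses $\omega$ into witnesses $\omega'$.
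\end{definition}

\begin{remark}\label{rem:search}
A system $\lambda\rho=\alpha$ is solvable if and only if $\Syz(\alpha,\rho)$ is the whole representable functor. So linear systems are a special case of syzygy inclusion. If morphisms can be enumerated and compared, then solutions and witnesses can be found by search, and only the yes/no answer matters.
\end{remark}

\begin{lemma}\label{lem:definable}
Definable subfunctors are effectively closed under direct sums, intersections, sums, and under images and preimages along morphisms of $\PC$.
\end{lemma}
\begin{proof}
For direct sums, take the direct sum of the cospans. The preimage of $\Syz(\gamma,\rho)$ along $\alpha$ is $\Syz(\alpha\gamma,\rho)$. Its image along $\alpha\colon A\to A'$ is
\[
 \Syz\left(\begin{pmatrix}\id_{A'}&0\end{pmatrix},\begin{pmatrix}\alpha&\gamma\\0&-\rho\end{pmatrix}\right).
\]
Intersections and sums are preimages and images of direct sums along the diagonal and the codiagonal.
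\end{proof}

\subsection{Kernels}

\begin{construction}\label{con:D}
An object of $\DC(\PC)$ is a pair of definable subfunctors $\Psi\subseteq\Phi\subseteq(-,A)$, written $\Phi/\Psi$. A morphism is a natural transformation $f\colon\Phi/\Psi\to\Phi'/\Psi'$ whose \textbf{graph}
\[
 G=\{(\sigma,\sigma')\in\Phi\oplus\Phi'\mid f[\sigma]=[\sigma']\}\subseteq(-,A\oplus A')
\]
is definable. It is given by a cospan for $G$. The category $\DC(\PC)$ is abelian, and the functor $\DC(\PC)\to\Modr\PC$ is faithful and exact.
\end{construction}
\begin{proof}[Correctness of the construction]
The graphs of identities, composites, sums and negatives, and of the structure maps of direct sums, arise by the operations of Lemma~\ref{lem:definable}. In $\Modr\PC$, the kernel and the cokernel of $f$ are
\[
 \{\sigma\mid(\sigma,0)\in G\}/\Psi \qquad\text{and}\qquad \Phi'/(G\,\pr_2).
\]
These objects and their structure maps belong to $\DC(\PC)$. A lift along a monomorphism, or a colift along an epimorphism, has as its graph the relational product of one graph with the converse of the other. This product is definable. The morphisms induced by kernels and cokernels are such lifts and colifts, and so is the inverse of a bijective morphism.
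\end{proof}

An abelian category is \textbf{computable} if the constructions in its axioms are given by algorithms and equality of morphisms is decidable.

\begin{theorem}\label{thm:D}
The category $\QC(\PC)$ of \cite{Pos20}, and hence the category of finitely presented functors, is a full subcategory of $\DC(\PC)$. If $\PC$ has decidable syzygy inclusion, then $\DC(\PC)$ is computable abelian.
\end{theorem}
\begin{proof}
By \cite[Theorem 3.8]{Pos20}, $\QC(\PC)$ is equivalent to the full subcategory of $\Modr\PC$ on the functors $(-,A)/\Syz(\gamma,\rho)$. A natural transformation from such a functor to $\Phi'/\Psi'$ is induced by some $\alpha\in\Phi'(A)$. Its graph $\{(\sigma,\sigma')\mid\sigma'-\sigma\alpha\in\Psi'\}$ is definable, which proves the first claim.

All steps of Construction~\ref{con:D} are explicit. A definable $G$ is the graph of a morphism if and only if
\[
 G\,\pr_1=\Phi,\qquad G\,\pr_2\subseteq\Phi',\qquad \Psi\oplus\Psi'\subseteq G,\qquad G\cap(0\oplus(-,A'))=0\oplus\Psi'.
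\]
Two morphisms are equal if and only if their graphs are. All these conditions are syzygy inclusions.
\end{proof}

\begin{remark}
The hypothesis is also necessary. Suppose that the Yoneda embedding factors as a computable functor into a computable abelian category, followed by a faithful exact functor. Since $\Syz(\gamma,\rho)$ is the kernel of $(-,A)\to\coker(-,\rho)$, an inclusion of definable subfunctors amounts to the vanishing of a morphism in that category. So it can be decided.
\end{remark}

\section{Families of modules}\label{sec:families}

From now on, $X\subseteq\R^n$ is a closed semialgebraic set. We regard a matrix with continuous coefficients as a family of matrices over $\R$ and study the resulting family of kernels.

\subsection{Uniform computations}

\begin{definition}
A \textbf{PBW algebra} is a $k$-algebra $U$ with generators $t_1,\dots,t_r$ such that the monomials $t_1^{\alpha_1}\cdots t_r^{\alpha_r}$ form a basis and
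\[
 t_jt_i=c_{ij}t_it_j+\ell_{ij}\qquad(i<j),
\]
where $c_{ij}\in k^\times$ and $\ell_{ij}$ has degree at most $1$. Its \textbf{homogenization} is the graded algebra $S=\bigoplus_{d\geq0}U_{\leq d}\,t_0^d$ with $t_0$ central. In $S$, we write $t_i$ for the element $t_it_0$ of degree $1$ when $i\geq1$. For a commutative $k$-algebra $K$, we set $S_K=K\otimes S$.
\end{definition}

Polynomial rings, Weyl algebras and enveloping algebras of finite-dimensional Lie algebras are examples. Over a field $K$, the algebra $S_K$ is left noetherian and has left Gröbner bases \cite{KW,BGV}. With field operations alone, they decide membership and compute syzygies, intersections, quotients by central elements and the elimination of further central variables. A graded submodule of $S_K^a$ has the same Hilbert function as its module of leading monomials. If the latter is generated in degrees $\leq D$, then so is the former.

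A \textbf{real procedure} is a program whose input is a tuple over a real closed field $F$. It may handle elements of $F$ only through field operations, constants from $k$, sign tests, and passage to the $j$-th root in $F$ of a univariate polynomial. Real procedures can eliminate quantifiers, and can compute dimensions and sample points of subsets of $F^\ell$ defined by first-order formulas \cite{BPR}. They can factor univariate polynomials, and hence compute minimal primes of ideals in $F[z_1,\dots,z_\ell]$ \cite[Chapter 4]{GP}. The next lemma is a standard use of compactness, in the spirit of \cite{DS}.

\begin{lemma}\label{lem:uniform}
Suppose that a real procedure outputs a finite string, and halts for every real closed field $F$ and every input in $F^\ell$. Then only finitely many outputs occur. We can compute them, together with the semialgebraic subsets of $\R^\ell$ on which they occur.
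\end{lemma}
\begin{proof}
For each $j$, only finitely many outputs $w$ are possible within $j$ steps. We can write down a formula $\theta_{j,w}(z)$ which says, over every $F$, that the procedure halts on $z$ within $j$ steps with output $w$. If none of the formulas $\bigvee_w\theta_{j,w}$ held identically, the compactness theorem would give an $F$ and an input on which the procedure does not halt. A suitable $j$ is found by (S1).
\end{proof}

Fix $a$ and $D$. Let $g(z)$ be the matrix that has $\dim S^a_d$ rows of degree $d$ for each $d\leq D$, and whose coefficients are independent variables $z=(z_1,\dots,z_\ell)$. For $z\in F^\ell$, set
\[
 L_D(z)=\row(g(z))\subseteq S_F^a .
\]
These are exactly the graded submodules generated in degrees $\leq D$.

\begin{lemma}\label{lem:intersection}
A real procedure computes homogeneous generators of $\bigcap_{z\in Z}L_D(z)$ from a first-order formula, with parameters in $F$, for a set $Z\subseteq F^\ell$.
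\end{lemma}
\begin{proof}
For a prime $\pp\subset F[z]$, let $V(\pp)$ be its zero set in $F^\ell$, and set $Z_\pp=Z\cap V(\pp)$ and $K=F[z]/\pp$. We compute the intersection over $Z_\pp$ by induction on $\dim K$; the case $\pp=0$ is the claim. It suffices to find some $h\notin\pp$ together with the intersection over $Z_\pp\setminus V(h)$. The remaining points are then covered by the minimal primes of $\pp+\langle h\rangle$. An empty intersection is $S_F^a$.

If $\dim Z_\pp<\dim K$, then some $h\notin\pp$ vanishes on $Z_\pp$. We find it by trying all degrees in turn.

Otherwise, $\pp$ is the ideal of all polynomials that vanish on $Z_\pp$. Compute a monic Gröbner basis of $\row(g)$ over the fraction field of $K$, and express its elements through the rows of $g$. Let $h$ be a common denominator of all coefficients that occur. The standard monomials span the $K_h$-module
\[
 M=S_{K_h}^a/\row(g),
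\]
since the reduction algorithm only divides by elements of $k^\times$. They are linearly independent over the fraction field, so they form a basis of $M$. The fibre of $M$ at $z\in Z_\pp\setminus V(h)$ is $S_F^a/L_D(z)$. An element of $K_h$ that vanishes at all these points is zero. Hence
\[
 \bigcap_{z\in Z_\pp\setminus V(h)}L_D(z)=\ker(S_F^a\to M).
\]
We compute this graded module by eliminating $z$ and a new central variable $w$ from $\row(g)+\langle\pp,1-wh\rangle S^a_{F[z,w]}$.
\end{proof}

\subsection{Families and their limits}

\begin{definition}
A \textbf{family} on a semialgebraic set $Y$ is a map $y\mapsto N(y)=L_D(z(y))\subseteq S_\R^a$, given by a number $D$ and a semialgebraic map $z\colon Y\to\R^\ell$. We declare the monomials to be orthonormal, and write $P_d(y)$ or $P^N_d(y)$ for the matrix of the orthogonal projection onto $N(y)_d$. The family is \textbf{continuous} if all $P_d$ are continuous.
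\end{definition}

Suppose that graded submodules $N(y)$ are generated in degrees $\leq D$, and that the relation $v\in N(y)_d$ is semialgebraic for $d\leq D$. Then they form a family, because we may take $z(y)=(P_d(y))_{d\leq D}$.

\begin{lemma}\label{lem:operations}
The following statements hold effectively.
\begin{enumerate}
 \item If all entries of a matrix $\gamma$ over $S_{\Csa(X)}$ are homogeneous of the same degree, then $x\mapsto\ker\gamma(x)$ is a family.
 \item A family has only finitely many Hilbert functions.
 \item If $N$ is a family on $Y$ and $p\colon Y\to X$ is semialgebraic, then $x\mapsto\bigcap_{p(y)=x}N(y)$ is a family on $X$.
 \item If $M,N$ are families in $S_\R^a$ on $Y$, then the set of all $y$ with $t_0^eN(y)\subseteq M(y)$ for some $e$ is semialgebraic, and one exponent $e$ serves for the whole set.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:uniform} four times. For (1), compute generators of the kernel from the coefficients of the matrix, and output their largest degree. For (2), output the minimal generators of the module of leading monomials. For (3), run Lemma~\ref{lem:intersection} on the set $\{z(y)\mid p(y)=x\}$ with input $x\in F^n$, and output the largest degree of a generator. In (1) and (3), each graded piece is visibly first-order definable. For (4), compute the first $e$ with $(M:t_0^e)=(M:t_0^{e+1})$, and output it together with the truth value of $t_0^eN\subseteq M$.
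\end{proof}

The following argument is close to Maclagan's \cite{Mac}.

\begin{lemma}\label{lem:hilbert}
From a monomial submodule with Hilbert function $h$, we can compute a number $D$ such that every graded submodule of $S_\R^a$ with Hilbert function $h$ is generated in degrees $\leq D$.
\end{lemma}
\begin{proof}
By passing to leading monomials, it suffices to treat monomial submodules over the commutative polynomial ring. Let $T_d$ be the set of monomial submodules generated in degrees $\leq d$ whose Hilbert function agrees with $h$ in degrees $\leq d$, but not in all degrees. This set is finite, and it is computable because Hilbert series are. Discarding the minimal generators of degree $d+1$ maps $T_{d+1}$ to $T_d$.

If no $T_d$ were empty, König's lemma would give an ascending chain $M_d\in T_d$ whose union has Hilbert function $h$. By Dickson's lemma the union equals some $M_d$, a contradiction. So we find a $D$ with $T_D=\emptyset$. If a monomial module $M$ has Hilbert function $h$, then so does the submodule generated by $M_{\leq D}$, which therefore equals $M$.
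\end{proof}

\begin{construction}[The space of limits]\label{con:limits}
Let $N$ be a family on $X$. Compute a number $D$ that satisfies Lemma~\ref{lem:hilbert} for all Hilbert functions of $N$. Set
\[
 \iota(x)=\big(x,(P_d(x))_{d\leq D}\big),\qquad
 \wh X=\overline{\iota(X)}\subseteq X\times\R^\ell,\qquad
 \wh N(x,z)=L_D(z).
\]
Then the projection $p\colon\wh X\to X$ is proper, we have $\wh N(\iota(x))=N(x)$, and $\wh N$ is a \emph{continuous} family on $\wh X$. We denote its projections by $\wh P_d$.
\end{construction}
\begin{proof}[Correctness of the construction]
The map $p$ is proper because orthogonal projections are bounded. It remains to prove continuity. Let $X_h$ be the set where $N$ has Hilbert function $h$. Then $\wh X$ is the union of the finitely many closed sets $\overline{\iota(X_h)}$.

Let $\xi=\lim\iota(y_j)$ with $y_j\in X_h$. After passing to a diagonal subsequence, $P_d(y_j)$ converges for every $d$. The limit is the orthogonal projection onto a space $L_d$ of dimension $h(d)$, and $t_iL_d\subseteq L_{d+1}$ for all $i$. So $L=\bigoplus L_d$ is a graded submodule with Hilbert function $h$. It is generated in degrees $\leq D$, hence equal to $\wh N(\xi)$.

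The closed sets $\overline{\iota(X_h)}$ are therefore disjoint, and the Hilbert function of $\wh N$ is locally constant. Now $\wh N(x,z)_d$ is the row space of a matrix that depends linearly on $z$. This matrix has locally constant rank, so the projection onto its row space is continuous.
\end{proof}

By (S2), we can choose closed semialgebraic sets
\begin{equation}\label{eq:strata}
 X=X_0\supseteq X_1\supseteq\dots\supseteq X_{n+1}=\emptyset
\end{equation}
such that $\iota$, and hence $N$, is continuous on each $X_j\setminus X_{j+1}$. For a direct sum $N=H\oplus W$, the projections are block diagonal. We then get $\wh N=\wh H\oplus\wh W$ with continuous families $\wh H,\wh W$ on $\wh X$, both generated in degrees $\leq D$.

\subsection{Glaeser refinement}

\begin{definition}
A \textbf{section} of degree $d$ of a family $N$ is a continuous map $\sigma$ with $\sigma(x)\in N(x)_d$ for all $x$. The sections of all degrees form a graded module $\Gc(N)$ over $S_{\Cc(X)}$. The semialgebraic ones form a graded module $\Gamma(N)$ over $S_{\Csa(X)}$. The \textbf{refinement} of $N$ is
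\[
 N'(x)=\bigcap_{p(\xi)=x}\wh N(\xi)\subseteq N(x).
\]
We call $N$ \textbf{stable} if $N'=N$.
\end{definition}

By Lemma~\ref{lem:operations}(3), $N'$ is a family that we can compute. Since $p$ is proper and $\wh N$ is continuous,
\begin{equation}\label{eq:glaeser}
 N'(x)_d=\{v\in N(x)_d\mid\dist(v,N(y)_d)\to0\text{ as }y\to x\}.
\end{equation}
So in each degree, $N'$ is the usual Glaeser refinement \cite[Section 2]{FK}. The stabilization lemma of \cite{FK} bounds the number of refinements in terms of $\dim S_d^a$. We need a bound that is independent of $d$, and use the dimension of $X$ instead.

\begin{lemma}\label{lem:stable}
The families $N$ and $N'$ have the same sections. The iterated refinement $N^{(n+1)}$ is stable.
\end{lemma}
\begin{proof}
A section satisfies $\dist(\sigma(x),N(y)_d)\leq|\sigma(x)-\sigma(y)|$, so \eqref{eq:glaeser} gives the first claim.

Let $E_j$ be the closure of the semialgebraic set where $N^{(j+1)}\neq N^{(j)}$. If $E_j$ is empty, then $N^{(j)}$ is stable. Otherwise, (S2) gives a closed $E'\subset E_j$ of smaller dimension such that $N^{(j+1)}$ is continuous on $E_j\setminus E'$. We show that $E_{j+1}\subseteq E'$, which implies $E_{n+1}=\emptyset$.

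Let $x\notin E'$ and $v\in N^{(j+1)}(x)_d$, and let $y\to x$. For $y\notin E_j$ we have $N^{(j+1)}(y)=N^{(j)}(y)$, and the distance from $v$ to this module tends to $0$ by \eqref{eq:glaeser}. Points $y\in E_j$ can approach $x$ only if $x\in E_j\setminus E'$, and then the distance from $v$ to $N^{(j+1)}(y)_d$ tends to $0$ by continuity. Thus $v\in N^{(j+2)}(x)$.
\end{proof}

\subsection{Constructing sections}

In this subsection, $N$ is a stable family, and $D$, $\wh X$, $\iota$ and $X_j$ are as in Construction~\ref{con:limits} and \eqref{eq:strata}. Each statement holds, with the same proof, for semialgebraic sections and for arbitrary ones. The first is a linear case of Michael's selection theorem; compare \cite{FK,AT}.

\begin{lemma}\label{lem:extension}
Every section of $N$ over a closed semialgebraic set $Z\subseteq X$ extends to $X$.
\end{lemma}
\begin{proof}
By descending induction on $j$, we extend a section $\sigma$ of degree $d$ from $Z\cup X_{j+1}$ to $Z\cup X_j$. Let $\tau$ be a continuous extension of $\sigma$ to $X$, given by (S3). Consider the map $y\mapsto\tau(y)P_d(y)$ on $Z\cup X_j$. It extends $\sigma$, takes values in $N(y)_d$, and is continuous outside the closed set $Z\cup X_{j+1}$. For $x$ in this closed set, stability gives
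\[
 |\tau(y)P_d(y)-\sigma(x)|\leq|\tau(y)-\tau(x)|+\dist(\sigma(x),N(y)_d)\to0\qquad(y\to x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
Let $T$ be a continuous semialgebraic matrix on $\wh X$ such that the rows of $T(\xi)$ lie in $\wh N(\xi)_d$. Let $\sigma$ be a continuous row on $X$ that vanishes on $X_{j+1}$. Then some section of $N$ agrees with $x\mapsto\sigma(x)T(\iota(x))$ on $X_j$.
\end{lemma}
\begin{proof}
This map takes values in $N(x)_d$ and is continuous on $X_j\setminus X_{j+1}$. Since $p$ is proper, $T\circ\iota$ is locally bounded on $X$. So the map is also continuous at the points of $X_{j+1}$, where $\sigma$ vanishes. Now apply Lemma~\ref{lem:extension}.
\end{proof}

\begin{lemma}\label{lem:generation}
The modules $\Gamma(\wh N)$, $\Gamma(N)$ and $\Gc(N)$ are generated in degrees $\leq D$.
\end{lemma}
\begin{proof}
Let $d>D$. The map
\[
 \wh N(\xi)_{d-1}^{\,r+1}\to\wh N(\xi)_d,\qquad(v_0,\dots,v_r)\mapsto\textstyle\sum t_iv_i,
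\]
is a surjection of vector bundles on $\wh X$. Taking preimages of minimal norm, we obtain continuous semialgebraic matrices $T_0,\dots,T_r$ with rows in $\wh N(\xi)_{d-1}$ such that
\[
 v=\textstyle\sum t_i\,(vT_i(\xi))\qquad\text{for all }v\in\wh N(\xi)_d .
\]
This settles the case of $\Gamma(\wh N)$. If a section $\sigma$ of $N$ of degree $d$ vanishes on $X_{j+1}$, then Lemma~\ref{lem:step} gives sections $\tau_i$ of degree $d-1$ such that $\sigma-\sum t_i\tau_i$ vanishes on $X_j$. Starting with $j=n$, we reach the zero section after $n+1$ steps.
\end{proof}

\section{The inclusion criterion}\label{section:criterion}

Let $\pi\colon S^{a+c}\to S^a$ be the projection onto the first $a$ entries. This section is devoted to the following theorem.

\begin{theorem}\label{thm:criterion}
Let $H$ and $W$ be stable families on $X$ in $S_\R^a$ and $S_\R^{a+c}$, with $W(x)\pi\subseteq H(x)$ for all $x$. Let $\wh X$ be the space of limits of $H\oplus W$. The following are equivalent:
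\begin{enumerate}
 \item for every $\sigma\in\Gamma(H)$ there is an $e$ with $t_0^e\sigma\in\Gamma(W)\pi$,
 \item for every $\sigma\in\Gc(H)$ there is an $e$ with $t_0^e\sigma\in\Gc(W)\pi$,
 \item for every $\xi\in\wh X$ there is an $e$ with $t_0^e\wh H(\xi)\subseteq\wh W(\xi)\pi$.
\end{enumerate}
Condition $(3)$ is decidable.
\end{theorem}

The last statement follows from Lemma~\ref{lem:operations}(4) and (S1). The next example shows that the points of $\wh X\setminus\iota(X)$ are needed.

\begin{example}
Let $X=\R^2$ and $r=0$. For $y\neq0$, let $H(y)$ be generated by $(y_2,-y_1)$, and set $H(0)=0$. For all $y$, let $W(y)$ be generated by $(y_2,-y_1,1)$. Both families are stable, and $W(y)\pi=H(y)$ everywhere. Along a ray towards the origin, however, $\wh H(\xi)\neq0=\wh W(\xi)\pi$. Accordingly, the continuous syzygy $|y|^{-1/2}(y_2,-y_1)$ of the column $(y_1,y_2)^{T}$ is not a multiple of the Koszul syzygy.
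\end{example}

\subsection{From limits to sections}

\begin{proof}[Proof that $(3)$ implies $(1)$ and $(2)$ in Theorem~\ref{thm:criterion}]
Set $K=\Csa(\wh X)$. The inclusion $W\pi\subseteq H$ passes to limits, so we can form the graded $S_K$-module
\[
 C=\Gamma(\wh H)/\Gamma(\wh W)\pi .
\]
The $K$-module $\Gamma(\wh H)_d$ is generated by the rows of the idempotent matrix $\wh P^H_d$, and is thus a direct summand of $K\otimes S^a_d$. Likewise, $\Gamma(\wh W)_d$ is generated by the rows of $\wh P^W_d$. By Lemma~\ref{lem:generation} for $H\oplus W$, the module $C$ is finitely generated. By Lemma~\ref{lem:operations}(4), one exponent $e$ serves in $(3)$ for all $\xi$.

\emph{Step 1: $t_0^e$ annihilates $\kappa\otimes_KC$ for the residue field $\kappa$ of every prime $\pp\subset K$.}
Fix $d$. Let $G=\wh P^W_{d+e}\pi$, and let $G'$ be obtained by appending to $G$ the rows of $\wh P^H_d$ multiplied by $t_0^e$. By $(3)$, the matrices $G$ and $G'$ have the same rank at every point of $\wh X$. So every $j$-minor of $G'$ vanishes wherever the sum $f_j$ of the squares of the $j$-minors of $G$ vanishes. By (S4), every such minor lies in the radical of $\langle f_j\rangle$. Hence $G$ and $G'$ have the same rank over $\kappa$, and the appended rows lie in the row space of $G$ over $\kappa$. Since $\Gamma(\wh H)_{d+e}$ is a direct summand, $\kappa\otimes_K\Gamma(\wh H)_{d+e}$ embeds into $\kappa\otimes S^a_{d+e}$. It follows that $t_0^e$ annihilates $\kappa\otimes_KC_d$.

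\emph{Step 2: some power $t_0^m$ annihilates $C$.}
Otherwise, the finitely generated module $C[t_0^{-1}]$ is non-zero and has a simple quotient $C'$. As $K$ is central, each of its elements acts on $C'$ either as zero or bijectively. So $C'$ is a vector space over the residue field $\kappa$ of a prime of $K$. It is then a quotient of $\kappa\otimes_KC[t_0^{-1}]$, which is zero by Step 1. This is a contradiction.

\emph{Step 3: lifting over the strata.}
Apply Step 2 to the rows of $\wh P^H_d$. For each $d$, we obtain a continuous semialgebraic matrix $T_d$ on $\wh X$, with rows in $\wh W(\xi)_{d+m}$, such that
\[
 vT_d(\xi)\pi=t_0^mv\qquad\text{for all }v\in\wh H(\xi)_d .
\]
Let $\sigma$ be a section of $H$ of degree $d$ that vanishes on $X_{j+1}$. Lemma~\ref{lem:step} for $H\oplus W$ gives a section $\tau$ of $W$ such that $t_0^m\sigma-\tau\pi$ vanishes on $X_j$. This difference is again a section of $H$, and it is semialgebraic if $\sigma$ is. Starting with $j=n$, we obtain after $n+1$ steps
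\[
 t_0^{(n+1)m}\,\Gamma(H)\subseteq\Gamma(W)\pi,\qquad t_0^{(n+1)m}\,\Gc(H)\subseteq\Gc(W)\pi.\qedhere
\]
\end{proof}

\subsection{From sections to limits}

\begin{proof}[Proof that each of $(1)$ and $(2)$ implies $(3)$ in Theorem~\ref{thm:criterion}]
Either hypothesis gives the following: for every $\sigma\in\Gamma(H)_d$ there are $e$ and $\tau\in\Gc(W)_{d+e}$ with $\tau\pi=t_0^e\sigma$.

The set of points at which $(3)$ fails is semialgebraic by Lemma~\ref{lem:operations}(4). So it suffices to prove $(3)$ at a $k$-point $\xi$. There, $\wh H(\xi)$ is generated by finitely many homogeneous vectors with coefficients in $k$. Let $v$ be one of them, of degree $d$. We have to show that $t_0^ev\in\wh W(\xi)\pi$ for some $e$.

Set $x=p(\xi)$. If $\xi=\iota(x)$, then Lemma~\ref{lem:extension} gives $\sigma\in\Gamma(H)_d$ with $\sigma(x)=v$. We choose $\tau$ as above and evaluate it at $x$.

Suppose that $\xi\neq\iota(x)$. By (S5), there is a continuous semialgebraic path $c$ in $\wh X$ with $c(0)=\xi$ and $c(s)=\iota(y(s))$ for $s>0$, where $y=p\circ c$. The path $y$ is not constant near $0$, since $\xi\neq\iota(x)$. So it is injective on some interval $[0,\varepsilon]$. After replacing $s$ by a power of $s$, we may assume that the coordinates of $c(s)$ are power series in $s$.

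Then the entries of $\wh P^H_j(c(s))$ and $\wh P^W_j(c(s))$ are power series in $s$ for \emph{every} $j$. Indeed, for small $s>0$ they are rational functions of the coordinates of $c(s)$, by the usual formula for the projection onto a row space, and they are continuous at $s=0$.

We define a semialgebraic section of $H$ on the compact set $y([0,\varepsilon])$ by
\[
 \sigma(y(s))=s^{1/2}\,v\,\wh P^H_d(c(s)),
\]
and extend it to $X$ by Lemma~\ref{lem:extension}. Choose $e$ and $\tau$ as above. For $s>0$, let $w(s)$ be the vector of minimal norm satisfying
\begin{equation}\label{eq:curve}
 w(s)=w(s)\,\wh P^W_{d+e}(c(s)),\qquad w(s)\pi=s^{1/2}\,t_0^e\,\big(v\,\wh P^H_d(c(s))\big).
\end{equation}
The vector $\tau(y(s))$ is a solution, so $w(s)$ exists and is bounded. It is semialgebraic, so it has a Puiseux expansion $\sum_{\alpha\geq0}w_\alpha s^\alpha$.

The two projections in \eqref{eq:curve} only involve non-negative integer powers of $s$. Comparing the coefficients of $s^{1/2}$ therefore gives
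\[
 w_{1/2}=w_{1/2}\,\wh P^W_{d+e}(\xi),\qquad w_{1/2}\,\pi=t_0^ev .
\]
Thus $t_0^ev\in\wh W(\xi)\pi$.
\end{proof}

\section{Computational applications}\label{sec:applications}

\subsection{Deciding syzygy inclusion}

\begin{theorem}\label{thm:main}
Let $X$ be a closed semialgebraic set and $U$ a PBW algebra. Set $R=\Csa(X)\otimes U$ and $R^c=\Cc(X)\otimes U$.
\begin{enumerate}
 \item $\Rows_R$ has decidable syzygy inclusion. So has $\Rows_{R/I}$ for every two-sided ideal $I$ that is given by finitely many generators as a left ideal. This includes all finitely presented commutative $\Csa(X)$-algebras.
 \item For matrices over $R$, statement \eqref{eq:inclusion} holds over $R$ if and only if it holds over $R^c$.
 \item From a matrix $\gamma$ over $R$, we can compute a number $D$ such that the kernel of $\gamma$, over $R$ as well as over $R^c$, is generated by its elements of degree at most $D$.
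\end{enumerate}
The algorithms are uniform in $X$, $U$ and $I$.
\end{theorem}
\begin{proof}
As in \cite[Corollary 5.4]{Pos20}, we replace $\sigma$ by $(\sigma,-\omega)$ in \eqref{eq:inclusion}. Over either ring, this reduces the problem to the special form
\begin{equation}\label{eq:special}
 \sigma\gamma=0\quad\Longrightarrow\quad\sigma\gamma'\in\row(\rho'),
\end{equation}
where $\gamma$ has $a$ rows and $\rho'$ has $c$ rows.

We identify $S_d$ with $U_{\leq d}$, so that multiplication by $t_0$ becomes the inclusion $U_{\leq d}\subseteq U_{\leq d+1}$. For large $\delta$, all entries of our matrices then lie in $\Csa(X)\otimes S_\delta$. By Lemma~\ref{lem:operations}(1), we can compute the families
\[
 H_0(x)=\ker\gamma(x),\qquad W_0(x)=\ker\begin{pmatrix}\gamma(x)&\gamma'(x)\\0&-\rho'(x)\end{pmatrix}.
\]
Let $H$ and $W$ be their $(n+1)$-fold refinements. By Lemma~\ref{lem:stable}, they are stable, and
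\begin{align*}
 \Gamma(H)_d&=\{\sigma\in R^{1\times a}\mid\deg\sigma\leq d,\ \sigma\gamma=0\},\\
 \Gamma(W)_d&=\{(\sigma,\omega)\in R^{1\times(a+c)}\mid\deg(\sigma,\omega)\leq d,\ \sigma\gamma=0,\ \sigma\gamma'=\omega\rho'\}.
\end{align*}
The same formulas hold for $\Gc$ and $R^c$. The inclusion $W_0\pi\subseteq H_0$ survives each refinement by \eqref{eq:glaeser}, so Theorem~\ref{thm:criterion} applies. Its first condition is \eqref{eq:special} over $R$, and its second condition is \eqref{eq:special} over $R^c$. This proves (2) and, with Remark~\ref{rem:search}, the first claim of (1). Statement (3) is Lemma~\ref{lem:generation} for $H$.

Finally, let $f_1,\dots,f_m$ generate $I$ as a left ideal. Lift the given matrices from $R/I$ to $R$, and append to $\rho$ and $\rho'$ all rows that consist of one entry $f_j$ and zeros. The resulting definable submodules over $R$ are the preimages of the given ones over $R/I$. So the problem over $R/I$ reduces to the one over $R$.
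\end{proof}

\begin{remark}
The theorem also covers locally closed semialgebraic sets. If such a set $X$ is not closed, then $x\mapsto(x,1/\dist(x,\overline X\setminus X))$ is a semialgebraic homeomorphism onto a closed set. Complex-valued coefficients are covered by adjoining a central variable $t$ with $t^2=-1$.
\end{remark}

The next example shows that the bound in Theorem~\ref{thm:main}(3) must depend on the coefficients of $\gamma$, and that these have to be restricted.

\begin{example}\label{ex:degree}
Let $X=\R^2$, $U=k[t_1,t_2]$ and $m\geq2$. For $y\neq0$, set $\tau_1=y_1/|y|$ and $\tau_2=\tau_1^m$. The column
\[
 \gamma_m=\big(|y|^2,\ |y|(t_1-\tau_1),\ |y|(t_2-\tau_2)\big)^{T},\qquad\gamma_m(0)=0,
\]
has entries of degree at most $1$ in $R$. At each point, its kernel is generated in degrees $\leq1$.

A continuous syzygy $(u,v_1,v_2)$ satisfies $u(y;\tau_1,\tau_2)=0$ for $y\neq0$. Letting $y\to0$ along rays, we see that $u(0;t)$ vanishes at infinitely many points of the curve $t_2=t_1^m$. Hence $u(0;t)=0$ if $\deg u<m$. On the other hand,
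\[
 \Big(t_2-t_1^m,\ \ |y|\,\frac{t_1^m-\tau_1^m}{t_1-\tau_1},\ \ -|y|\Big)
\]
is a syzygy. So the kernel of $\gamma_m$ is not generated in degrees $<m$.

Now translate $\gamma_m$ to the point $(3m,0)$, multiply it by a continuous bump function supported in the unit disc around this point, and sum over all $m$. The result is a column over $\Cc(\R^2)[t_1,t_2]$ whose kernel is not generated in any bounded degree.
\end{example}

\subsection{Flat resolutions and Tor}

By Theorems~\ref{thm:D} and~\ref{thm:main}, the category $\DC(\Rows_R)$ is computable abelian, and so is $\DC(\Rows_{R/I})$. In particular, we can construct the homology of complexes of finitely presented modules and decide whether it vanishes. Resolutions by finitely generated free modules need not exist. The degree bound provides a substitute.

\begin{lemma}\label{lem:flat}
The kernel $K$ of a matrix $\delta$ over $\Csa(X)$ is a flat $\Csa(X)$-module.
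\end{lemma}
\begin{proof}
The map $M\mapsto MM^TM$ on real matrices of a fixed size cubes the singular values. So it is a proper bijection, hence a semialgebraic homeomorphism, and it preserves left and right kernels.

A relation among elements of $K$ is an equation $\alpha M=0$, where $\alpha$ is a row and $M\delta=0$. Write $M=M_1M_1^TM_1$ with $M_1$ over $\Csa(X)$. Then $M_1\delta=0$ and $\alpha M_1=0$. With $E=M_1M_1^T$, we get $M=EM_1$ and $\alpha E=0$, where the rows of $M_1$ lie in $K$. This is the equational criterion for flatness.
\end{proof}

\begin{theorem}\label{thm:tor}
Let $R=\Csa(X)\otimes U$. For every object $M$ of $\DC(\Rows_R)$, we can construct in $\DC(\Rows_R)$, term by term, a resolution of $M$ by flat $R$-modules. If $U$ is commutative and $N$ is finitely presented, then we can construct every module $\Tor_i^R(M,N)$ as an object of $\DC(\Rows_R)$ and decide whether it is zero.
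\end{theorem}
\begin{proof}
We have kernels, so for the first claim it suffices to construct an epimorphism from a flat object onto $M=\Phi/\Psi$. Every definable submodule $\Phi$ is a projection of the kernel of a matrix. So we may assume that $M=\ker\gamma\subseteq R^{1\times a}$.

Write $A=\Csa(X)$, and compute $D$ as in Theorem~\ref{thm:main}(3). The rows in $R^{1\times a}$ of degree at most $D$ form a free $A$-module $A^{1\times m}$ on the monomials. Its intersection $K$ with $\ker\gamma$ is the kernel of an explicit matrix $\delta$ over $A$. By Lemma~\ref{lem:flat}, the $R$-module $R\otimes_AK$ is flat. Since $R$ is free over $A$, this module is the kernel of $\delta$ on $R^{1\times m}$, so it is definable. The multiplication map $R\otimes_AK\to\ker\gamma$ is induced by the matrix that lists the monomials. It is surjective by the choice of $D$.

Let $F_\bullet$ be the resulting resolution, and let $N$ be the cokernel of a matrix $\nu\in R^{b\times b'}$. For commutative $R$, multiplication by an entry of $\nu$ is an endomorphism of $F_j$ in $\DC(\Rows_R)$. So the modules
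\[
 F_j\otimes_RN=\coker\big(F_j^{\,b}\xrightarrow{\nu}F_j^{\,b'}\big)
\]
form a complex in this category. Its homology is $\Tor^R_\bullet(M,N)$.
\end{proof}

\subsection{The first-order theory of the module of continuous coefficients}

We now regard $R$ and $R^c$ as right $R$-modules. Their first-order language has symbols for addition and for multiplication by each element of $R$.

\begin{corollary}\label{cor:theory}
The right $R$-module $R^c$ is an elementary extension of $R$, and its first-order theory is decidable. In particular, a finite linear system over $R$ that has a solution over $R^c$ has a solution over $R$, and we can decide whether it has one.
\end{corollary}
\begin{proof}
The positive primitive formulas are those of the form $\exists\omega\colon\sigma\gamma=\omega\rho$. We use two consequences of the Baur--Monk theorem \cite[Chapter 2]{Pre88}. First, the complete theory of a module is axiomatized by the module axioms and the values, finite or infinite, of the indices $[\varphi:\varphi\cap\psi]$ of the subgroups defined by such formulas. Second, a pure embedding between elementarily equivalent modules is elementary.

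In $R$ and $R^c$, these subgroups are $\mathbb{Q}$-vector spaces. So each index is $1$ or infinite, according to whether a syzygy inclusion holds or fails. By Theorem~\ref{thm:main}, the indices are computable and are the same for both modules. Their common complete theory is therefore recursively axiomatized, hence decidable. By Remark~\ref{rem:search} and Theorem~\ref{thm:main}(2), a system $\lambda\rho=\alpha$ over $R$ that is solvable over $R^c$ is solvable over $R$. So the embedding $R\subseteq R^c$ is pure.
\end{proof}

For $r=0$, the last sentence of the corollary recovers the existence of continuous semialgebraic solutions proved in \cite{FK,AT}. For $U=k[t_1,\dots,t_r]$, it decides whether a parametrized polynomial lies in a parametrized ideal with cofactors that depend continuously on the parameters.

\end{document}
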